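\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\partial}
\newcommand{\bL}{\mathbf L}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Witt spaces as cycles for equivariant $KO$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{2020 Mathematics Subject Classification:} Primary: 55N33, 57Q20; Secondary: 55N91, 19L47, 57R67

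\textbf{Keywords:} intersection homology, Witt space, equivariant bordism, $KO$-homology, $L$-theory

\begin{abstract}
Siegel showed that Witt spaces provide a geometric cycle theory for $KO$-homology at odd primes. We prove an equivariant version for proper actions of an arbitrary countable group $G$. Periodic bordism of Witt spaces with generically free $G$-action is equivariant $L$-homology with rational group ring coefficients, and hence is equivariant $KO$-homology once $2$ is inverted. For finite $G$, in every dimension at least three, the equivariant intersection form is a complete bordism invariant and takes all possible values. We also determine the bordism theory when the actions are not required to be generically free.
\end{abstract}

\section{Introduction}

This paper classifies group actions on Witt spaces up to bordism. Witt spaces are the oriented pseudomanifolds whose even-dimensional links have no rational intersection homology in the middle degree. They include manifolds, complex algebraic varieties of pure dimension, and quotients of these by finite groups preserving the orientation.

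One of the original purposes of intersection homology was to answer a question of Sullivan \cite{Su}, who asked for a class of singular spaces with a bordism invariant signature. Goresky and MacPherson \cite{GM1,GM2} supplied the necessary Poincar\'e duality, and Siegel \cite{Si} completed the picture. He showed that in positive dimensions the Witt class of the intersection form is a complete bordism invariant of Witt spaces. He deduced that, at odd primes, Witt bordism is a geometric model for $KO$-homology. Versions with other coefficients are due to Pardon \cite{Pa} and Friedman \cite{FrW}.

Much of the later work on intersection chains has served to refine this signature. The K\"unneth theorem of \cite{FrK} made a diagonal map available. From it Friedman and McClure \cite{FM} obtained a symmetric signature, and Banagl, Laures, and McClure \cite{BLM} an $L$-homology fundamental class. Woolf \cite{Wo} interpreted Witt bordism by means of self-dual sheaves.

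The invariants have also been extended to spaces with group actions. Cappell, Shaneson, and Weinberger \cite{CSW} announced equivariant characteristic classes built from self-dual sheaves, and Curran \cite{Cu} studied free actions. More recently, Banagl, Leichtnam, and Piazza \cite{BLP} proved a $G$-signature theorem for Witt spaces, and Banagl \cite{Ba} constructed equivariant $L$-classes. These works concern the construction and calculation of invariants. To our knowledge, they leave open the question that Siegel's theorem settles in the absence of a group: are the invariants complete, and which values do they take?

For manifolds, the $G$-signature is very far from complete. Fixed sets and their normal data are themselves bordism invariants \cite{CF}. Accordingly, the usual geometric model of equivariant $K$-homology \cite{BHS} equips manifolds with vector bundles and imposes relations beyond bordism.

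\medskip

We show that for Witt spaces bordism alone suffices, provided the action is free on a dense open set. We call such actions \emph{generically free}. If the regular part is connected, this just means that the action is effective. The full statement is Theorem \ref{T: main}. The following special case contains its geometric content.

\begin{corollary}\label{C: finite}
Let $G$ be a finite group and $n\geq 3$. Consider closed oriented PL Witt spaces of dimension $n$ with generically free, orientation-preserving $G$-actions, and bordisms of the same kind.
\begin{enumerate}
\item If $n$ is odd, every such space bounds.
\item If $n=2k$, two such spaces are bordant if and only if their $G$-invariant intersection forms on $IH_k(\,\cdot\,;\Q)$ are Witt equivalent.
\item If $n=2k$, every nondegenerate invariant $(-1)^k$-symmetric form on a finite-dimensional rational representation of $G$ occurs. It occurs on a space that, away from a single point, is a manifold with a free action.
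\end{enumerate}
\end{corollary}

Thus a bordism can concentrate all the singularities and all the isotropy of an action at one point, after which only the intersection form remains. For infinite groups satisfying the Baum--Connes conjecture, we obtain a description of the real $K$-theory of the reduced group $C^*$-algebra, away from $2$, as a bordism group (Corollary \ref{C: BC}).

Siegel removes one isotropic class at a time. He represents it by an irreducible cycle and computes the intersection homology of a regular neighborhood. With a group present, whole representations have to be removed, and a cycle may overlap its translates and run through the fixed sets. We avoid computing the homology of any neighborhood. Instead we represent an invariant Lagrangian \emph{twice}, on two disjoint invariant polyhedra. Duality then forces the form to vanish on both sides of any hypersurface separating them. The required disjunction, Proposition \ref{P: separate}, is the main new step. It uses no Whitney disks and works in dimension four.

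The remaining ingredients adapt known ideas. Cutting and coning is due to Siegel, and the realization of forms by plumbing follows Milnor and Wall \cite{Wa}. The passage from sheaves to $L$-homology follows Ranicki \cite{Ra}, Cappell--Shaneson--Weinberger, and Woolf. The comparison of $L$-theory with $KO$-theory is a theorem of Land and Nikolaus \cite{LN}.

Section \ref{S: background} fixes definitions and records the results that we quote. Section \ref{S: main} states the main theorem, and Section \ref{S: proof} proves it. Section \ref{S: all} treats actions that are not generically free. The Appendix identifies the Witt groups of equivariant sheaves with $L$-homology.

All pseudomanifolds and actions are piecewise linear. We prove nothing about topological pseudomanifolds, and we do not compare our fundamental class with the class of the analytic signature operator.

\section{Background}\label{S: background}

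Throughout, $G$ is a countable discrete group. We write $IH_*$ for rational intersection homology with the lower middle perversity $\bar m(c)=\lfloor (c-2)/2\rfloor$. General references are \cite{GM1,GM2,Si,FrB}.

\paragraph{Witt spaces.}
An $n$-dimensional \emph{pseudomanifold} is a polyhedron in which each simplex lies in an $n$-simplex and each $(n-1)$-simplex lies in exactly two. We also allow a collared boundary. We do not assume normality. An oriented pseudomanifold is a \emph{Witt space} if $IH_j(L)=0$ whenever $L$ is the link of an interior simplex and $\dim L=2j>0$. This condition is local and independent of the triangulation. We use the following standard facts.

\begin{enumerate}
\item[(W1)] If $Z$ is a compact Witt space of dimension $d\geq1$ without boundary, then the closed cone $cZ$ is a Witt space with boundary $Z$, provided that $d$ is odd or $IH_{d/2}(Z)=0$.

\item[(W2)] For a compact Witt space $U$ of dimension $2k$, the intersection pairing $IH_k(U)\times IH_k(U,\bd U)\to\Q$ is perfect. It induces a $(-1)^k$-symmetric form on $IH_k(U)$, which is computed by counting transverse intersections. In particular, cycles with disjoint supports are orthogonal.

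\item[(W3)] Put $\widehat U=U\cup c(\bd U)$. Then $IH_k(\widehat U)$ is the image of $IH_k(U)\to IH_k(U,\bd U)$. As a form, it is therefore the quotient of $IH_k(U)$ by its radical.

\item[(W4)] Let $A$ and $B$ be compact subpolyhedra of a stratified pseudomanifold. A stratum-preserving PL isotopy moves $B$ so that, for every stratum $S$,
\[
\dim(A\cap B\cap S)\leq\dim(A\cap S)+\dim(B\cap S)-\dim S.
\]
This is McCrory's general position theorem \cite{Mc}.
\end{enumerate}

\paragraph{Group actions.}
Our $G$-polyhedra have invariant triangulations with finite stabilizers and finitely many orbits of simplices. Thus the actions are proper and cocompact. Call such a triangulation $K$ \emph{regular} if $K/G$ is a simplicial complex, the projection is injective on each simplex, and the simplices over any simplex of $K/G$ form one orbit. Two barycentric subdivisions produce a regular triangulation, and subdivisions of $K/G$ lift to regular subdivisions of $K$. In a regular triangulation, the stabilizer of a simplex fixes it pointwise.

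A \emph{Witt $G$-space} is a Witt space that is a $G$-polyhedron, with the action preserving the orientation and a collar of the boundary. It is \emph{closed} if its boundary is empty. It is \emph{generically free} if the top-dimensional simplices have trivial stabilizers.

If $X$ is closed and $n$-dimensional, let $X^\circ$ be the complement of the $(n-2)$-skeleton. This is a PL manifold. When $X$ is generically free, $G$ acts freely on $X^\circ$. Indeed, a nontrivial element fixing an $(n-1)$-simplex would exchange the two adjacent $n$-simplices and so reverse the orientation.

We often cut along level sets. If $f:X\to[0,1]$ is invariant and simplicial, then $Z=f^{-1}(1/2)$ has an invariant product neighborhood $Z\times[-1,1]$. To see this, construct the usual product structure simplex by simplex in $X/G$, and lift it. Consequently $Z$ and the two sides of $Z$ are Witt $G$-spaces, generically free if $X$ is.

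\paragraph{Bordism.}
A $G$-CW complex is \emph{proper} if its stabilizers are finite. For a proper $G$-CW pair $(Y,B)$, let $\Omega^G_n(Y,B)$ be the group of bordism classes of $G$-maps $(X,\bd X)\to(Y,B)$, where $X$ is a generically free Witt $G$-space of dimension $n$. The bordisms are also required to be generically free. For finite $G$ we abbreviate $\Omega_n^G(\mathrm{pt})$ to $\Omega^G_n$.

These groups form a $G$-homology theory, by the usual proof for bordism theories \cite{CF,Si}. The only transversality needed in that proof is the cutting operation just described, which gives excision. Cocompactness of $X$ shows that the theory commutes with increasing unions of subcomplexes. A space over $G/H$ has the form $G\times_HX_0$, so
\begin{equation}\label{E: induction}
\Omega_n^G(G/H)=\Omega_n^H.
\end{equation}
Multiplication by $\CP^2$, with trivial action, defines the \emph{periodic} theory
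\[
\overline\Omega{}^G_n(Y,B)=\colim_j\,\Omega^G_{n+4j}(Y,B).
\]

\paragraph{$L$-homology and $KO$-homology.}
Let $H$ be finite. The projective $L$-group $L_n(\Q H)$ vanishes for odd $n$. For $n=2k$ it is the Witt group of nondegenerate invariant $(-1)^k$-symmetric forms on finite-dimensional rational representations of $H$. Since $\Q H$ is semisimple, a form has Witt class zero exactly when it has an invariant \emph{Lagrangian}, meaning a subspace $\Lambda$ with $\Lambda=\Lambda^\perp$. For a closed Witt $H$-space $X$ of dimension $n$, we write $w(X)\in L_n(\Q H)$ for the class of its intersection form, with $w(X)=0$ if $n$ is odd.

The $L$-spectra of the rings $\Q H$, together with induction, give a functor $\bL$ on the orbits $G/H$ with $H$ finite. A model is specified in the Appendix. The construction of Davis and L\"uck \cite{DL} extends it to a spectrum-valued functor $H^G(Y;\bL)$ on proper $G$-CW complexes that preserves homotopy colimits. Its homotopy groups form a $G$-homology theory $H^G_*(Y,B;\bL)$ with
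\[
H^G_n(G/H;\bL)=L_n(\Q H).
\]
Shifting complexes by two degrees gives a natural periodicity isomorphism $b:H^G_n\to H^G_{n+4}$.

Applying the same construction to the topological $K$-theory of the real group $C^*$-algebras gives equivariant $KO$-homology $KO^G_*(Y,B)$. We quote the following comparison.

\begin{proposition}[Ranicki, Land--Nikolaus]\label{P: KO}
On proper $G$-CW pairs there is an isomorphism of homology theories
\[
H^G_*(Y,B;\bL)\half\cong KO^G_*(Y,B)\half.
\]
\end{proposition}

This combines two results. For finite $H$, the map $L_*(\Q H)\half\to L_*(\R H)\half$ is an isomorphism \cite[Proposition 22.34]{Ra}. The $L$-spectra and topological $K$-spectra of real $C^*$-algebras become naturally equivalent when $2$ is inverted, and this equivalence applies to the functors on the orbit category \cite{LN}.

\section{The equivariant cycle theory}\label{S: main}

In Section \ref{S: class} we associate to each Witt $G$-space a fundamental class in $H_n^G(X,\bd X;\bL)$. Pushing these classes forward defines natural homomorphisms
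\[
\Delta:\Omega^G_n(Y,B)\longrightarrow H^G_n(Y,B;\bL).
\]
The equivariant form of Sullivan's problem can now be phrased as follows.

\begin{question}
Is every class in equivariant $L$-homology represented by a Witt $G$-space, and are any two representatives bordant?
\end{question}

\begin{theorem}\label{T: main}
Let $G$ be a countable discrete group and $(Y,B)$ a proper $G$-CW pair.
\begin{enumerate}
\item If $G$ is finite, then $w:\Omega_n^G\to L_n(\Q G)$ is an isomorphism for every $n\geq3$.
\item If the cells of $Y-B$ have dimension at most $d$, then
\[
\Delta:\Omega^G_n(Y,B)\longrightarrow H^G_n(Y,B;\bL)
\]
is an isomorphism for every $n\geq d+3$.
\item Without any restriction on dimensions, $\Delta$ induces natural isomorphisms
\[
\overline\Omega{}^G_n(Y,B)\cong H_n^G(Y,B;\bL),
\qquad
\overline\Omega{}^G_n(Y,B)\half\cong KO_n^G(Y,B)\half.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
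Some restriction on $n$ is necessary in (1): for the trivial group, $\Omega_0=\Z$, whereas $L_0(\Q)$ has infinitely generated torsion. The same torsion shows that $2$ must be inverted in the comparison with $KO$. Generic freeness is also necessary, as we will see in Section \ref{S: all}.
\end{remark}

Parts (1) and (2) of Corollary \ref{C: finite} restate part (1) of the theorem. Part (3) of the corollary is Proposition \ref{P: realize}.

The theorem also classifies actions with prescribed isotropy. Let $\mc F$ be a family of finite subgroups, closed under conjugation and passage to subgroups, and let $E_{\mc F}G$ be its classifying space.

\begin{corollary}\label{C: BC}
The periodic bordism groups of closed generically free Witt $G$-spaces with stabilizers in $\mc F$, formed using bordisms with stabilizers in $\mc F$, are $H^G_*(E_{\mc F}G;\bL)$.

In particular, suppose $G$ satisfies the real Baum--Connes conjecture. After inverting $2$, the periodic bordism groups of all closed generically free Witt $G$-spaces are $KO_*(C^*_r(G;\R))\half$.
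\end{corollary}

\begin{proof}
A $G$-CW complex admits a $G$-map to $E_{\mc F}G$ exactly when its stabilizers lie in $\mc F$, and the map is then unique up to $G$-homotopy. The first group is therefore $\overline\Omega{}^G_*(E_{\mc F}G)$, to which Theorem \ref{T: main} applies. When $\mc F$ consists of all finite subgroups, the Baum--Connes conjecture asserts that the assembly map $KO^G_*(E_{\mc F}G)\to KO_*(C_r^*(G;\R))$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{T: main}}\label{S: proof}

We first construct $\Delta$. We then calculate the bordism groups of a point for finite groups, and finish by induction over cells.

\subsection{The fundamental class}\label{S: class}

For a regular $G$-complex $K$, write $K'$ for its barycentric subdivision. Proposition \ref{P: sheaves} in the Appendix gives the following description of $L$-homology. If $A\subset K$ is an invariant subcomplex, then $H^G_n(K,A;\bL)$ is the Witt group of equivariant complexes of sheaves $F$ on $|K|-|A|$, constructible with respect to $K'$, with a nondegenerate symmetric pairing
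\[
F\otimes F\longrightarrow\omega[-n].
\]
Here $\omega$ is the dualizing complex. Simplicial maps act by derived direct image, and excision corresponds to restriction to open subsets. If $j$ is the inclusion of $|K|-|A|$ in $|K|$, the connecting homomorphism sends $F$, up to sign, to the cone of $j_!F\to Rj_*F$ with its induced pairing.

Let $X$ be a Witt $G$-space with a regular triangulation. Let $\mc{IC}_X$ be the Deligne sheaf on $X-\bd X$, normalized to be $\Q$ in degree zero on the regular part. Deligne's construction is functorial, so this complex is equivariant.

By \cite{GM2}, the orientation pairing on the regular part extends uniquely to a pairing $\mc{IC}_X\otimes\mc{IC}_X\to\omega[-n]$, which is nondegenerate because $X$ is Witt. Uniqueness makes it symmetric and invariant. There are no negative-degree maps from $\mc{IC}_X$ to $\mc{IC}_X$, so an invariant pairing determines a pairing in the equivariant category. We obtain a class
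\[
[X]_{\bL}\in H^G_n(X,\bd X;\bL).
\]

\begin{lemma}\label{L: class}
These classes do not depend on the triangulation, and they induce natural homomorphisms $\Delta$. The maps $\Delta$ commute with connecting homomorphisms, up to a sign depending only on the degree. On the orbit $G/H$, the map $\Delta$ is $w:\Omega^H_n\to L_n(\Q H)$. Moreover, $\Delta(x\times\CP^2)=b\,\Delta(x)$.
\end{lemma}

\begin{proof}
The collar shows that the cone of $j_!\mc{IC}_X\to Rj_*\mc{IC}_X$ is $\mc{IC}_{\bd X}$. The induced pairing is determined by its restriction to the regular part of $\bd X$. There it is the boundary orientation, up to a universal sign. Hence $\bd[X]_{\bL}=\pm[\bd X]_{\bL}$.

The construction commutes with restriction to invariant open subsets, and reversing the orientation changes its sign. Now let $W$ be a bordism over $(Y,B)$ from $X_0$ to $X_1$. The class $[\bd W]_{\bL}$ dies in $H_n^G(W;\bL)$. By excision its image in $H^G_n(Y,B;\bL)$ is the difference of the images of $[X_0]_{\bL}$ and $[X_1]_{\bL}$. These images therefore agree.

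A regular triangulation and a subdivision of it extend to a regular triangulation of the cylinder, by a construction in the orbit space. The preceding argument thus also proves independence of the triangulation.

If $X=G\times_HX_0$ is closed, the direct image of $\mc{IC}_X$ on $G/H$ is the intersection cochain complex of $X_0$ with its duality pairing. Over $\Q H$ this complex splits as the sum of its cohomology groups. The groups outside the middle degree form a hyperbolic summand, leaving $w(X_0)$.

Finally, let $p:X\times\CP^2\to X$ be the projection. The K\"unneth theorem with a manifold factor \cite{Ki,FrK} identifies $Rp_*\mc{IC}_{X\times\CP^2}$ with $\mc{IC}_X\otimes H^*(\CP^2)$, carrying the product pairing. The summand $H^0(\CP^2)\oplus H^4(\CP^2)$ is hyperbolic. What remains is $\mc{IC}_X[-2]$, whose class is $b[X]_{\bL}$.
\end{proof}

\subsection{Separating invariant families of cycles}

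In this subsection and the next, $G$ is finite and $k\geq2$. We begin with a local observation. It can remove intersection points without any hypothesis on fundamental groups, because we allow the topology of the cycles to change.

\begin{lemma}\label{L: ball}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be oriented, locally flat, properly embedded $k$-disks in a PL ball $D^{2k}$. Suppose that $\alpha_t$ meets $\beta_t$ transversely in one interior point for $t=1,2$, that these two points have opposite signs, and that there are no other intersections among the disks. Then there are PL $k$-chains $\alpha',\beta'$ in $D$ with disjoint supports and with
\[
\bd\alpha'=\bd(\alpha_1+\alpha_2),\qquad
\bd\beta'=\bd(\beta_1+\beta_2).
\]
Moreover, $\beta'$ meets $\bd D$ only in its boundary.
\end{lemma}

\begin{proof}
Join $\beta_1$ to $\beta_2$ by a tube along an arc in the interior of $D$. Since the codimension is at least two, the tube can be attached compatibly with the orientations. The result is a connected oriented proper submanifold $\beta'$ with the required boundary.

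The exact sequence of the pair and Lefschetz duality give
\[
H_{k-1}(D-\beta';\Z)\cong H_k(D,D-\beta';\Z)
\cong H^k(\beta',\bd\beta';\Z)\cong\Z.
\]
The class of $\bd(\alpha_1+\alpha_2)$ corresponds to the intersection number of $\alpha_1+\alpha_2$ with $\beta'$. This number depends only on the boundaries of the two chains, being their linking number in $\bd D$. It therefore equals $(\alpha_1+\alpha_2)\cdot(\beta_1+\beta_2)=0$. So $\bd(\alpha_1+\alpha_2)$ bounds a chain $\alpha'$ in $D-\beta'$.
\end{proof}

\begin{proposition}\label{P: separate}
Let $X$ be a closed generically free Witt $G$-space of dimension $2k$, with $X^\circ$ connected. Let $\Lambda,\Lambda'\subset IH_k(X)$ be invariant subspaces orthogonal to one another. Then there are disjoint invariant compact subpolyhedra $A,B\subset X$ such that every class of $\Lambda$ has an allowable representative in $A$, and every class of $\Lambda'$ has one in $B$.
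\end{proposition}

\begin{proof}
Stratify $X$ by its skeleta, with top stratum $X^\circ$. Choose allowable integral cycles $a_1,\dots,a_r$ whose classes span $\Lambda$, and $b_1,\dots,b_s$ whose classes span $\Lambda'$. Put
\[
A=\bigcup_{g,i}g|a_i|,\qquad B=\bigcup_{g,j}g|b_j|.
\]
We will alter the cycles within their classes until $A\cap B$ is empty. The individual cycles need not be invariant, and the translates within either family may overlap.

\medskip\noindent\emph{Step 1: the intersections are finite and lie in the free part.}
Use (W4) to put the $b_j$ in general position with respect to $A$. An allowable $k$-cycle meets a stratum of codimension $c\geq2$ in dimension at most $k-c+\bar m(c)$. The same bound holds for $A$, since the stratification is invariant. In that stratum, $A\cap|b_j|$ therefore has dimension at most
\[
2(k-c+\bar m(c))-(2k-c)=2\bar m(c)-c<0.
\]
Thus $A\cap|b_j|$ is a finite subset of $X^\circ$. Since $A$ is invariant, so is $A\cap g|b_j|$ for every $g$. No equivariant isotopy was needed here.

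Triangulate $A$ invariantly, with all $a_i$ simplicial. After a further small isotopy in $X^\circ$, the points of $A\cap|b_j|$ are interior points of $k$-simplices of both polyhedra.

\medskip\noindent\emph{Step 2: each intersection involves only two sheets.}
Choose small disjoint balls around the points of $A\cap B$, permuted freely by $G$. In each ball, write every chain $ga_i$ and $hb_j$ as a sum of oriented disks, repeating a disk according to its multiplicity. We keep track of the index $(g,i)$ or $(h,j)$ of each disk.

In one ball from each orbit, move the disks independently, slightly and relative to their boundaries, into general position. A disk of the first family then meets a disk of the second in finitely many transverse points, none lying on a third disk. Transport these moves to the other balls by $G$. Because $G$ permutes the balls freely, this prescribes exactly one move for each disk of each $a_i$ and $b_j$. Their homology classes are unchanged.

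Every point of $A\cap B$ now lies on exactly one indexed chain $ga_i$ and exactly one indexed chain $hb_j$. Both have multiplicity $\pm1$ there. In particular, each orbit in $A\cap B$ contains exactly one point whose first index has the form $(1,i)$.

\medskip\noindent\emph{Step 3: cancellation.}
For every $i,j,g$, we have $a_i\cdot gb_j=0$, because $\Lambda'$ is invariant and orthogonal to $\Lambda$. Divide the points of $|a_i|\cap g|b_j|$ into pairs of opposite sign. As $i,j,g$ vary, these pairs contain exactly one point from each orbit in $A\cap B$.

Join the two points of each pair by a path in the connected manifold $X^\circ$. Project these paths to the manifold $X^\circ/G$, whose dimension is at least four. By general position, homotope them relative to their endpoints to disjoint embedded arcs whose interiors miss the image of $A\cup B$. This is possible because that image has codimension $k\geq2$. Lift the arcs back to $X^\circ$.

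Small regular neighborhoods of the lifted arcs are balls, and these balls and all their translates are pairwise disjoint. A ball $D$ belonging to a pair in $|a_i|\cap g|b_j|$ meets the two families in just four disks: disks $\alpha_1,\alpha_2$ of $a_i$ and disks $\beta_1,\beta_2$ of $gb_j$. Apply Lemma \ref{L: ball} and replace
\[
a_i\ \text{ by }\ a_i+(\alpha'-\alpha_1-\alpha_2),\qquad
b_j\ \text{ by }\ b_j+g^{-1}(\beta'-\beta_1-\beta_2).
\]
The added terms are cycles in balls in $X^\circ$. They affect neither allowability nor intersection homology classes.

Make these replacements for all the pairs. The two families are now disjoint in each $D$, and hence in each translate of $D$. Outside these balls they were disjoint already.
\end{proof}

\subsection{The coefficient groups}

The next lemma is the equivariant form of Siegel's cutting construction.

\begin{lemma}\label{L: cut}
Suppose a closed generically free Witt $G$-space $X$ of dimension $2k$ is the union of invariant Witt spaces $U$ and $V$ along their common nonempty boundary $Z$. Suppose $Z$ has an invariant product neighborhood. Then $[X]=[\widehat U]+[\widehat V]$ in $\Omega^G_{2k}$.
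\end{lemma}

\begin{proof}
The dimension of $Z$ is odd, so $cZ$ is a Witt space by (W1). Attach $cZ\times[-1,1]$ to $X\times[0,1]$ along the product neighborhood $Z\times[-1,1]\subset X\times\{1\}$. The result is a Witt bordism from $X$ to $\widehat U\sqcup\widehat V$. The action extends by coning and is still generically free.
\end{proof}

\begin{proposition}\label{P: bound}
If $X$ is a closed generically free Witt $G$-space of dimension $2k\geq4$ and $w(X)=0$, then $[X]=0$ in $\Omega^G_{2k}$.
\end{proposition}

\begin{proof}
We may assume that $X^\circ$ is connected. Indeed, we can join its components by attaching free orbits of oriented $1$-handles to $X\times[0,1]$. This changes $X$ by a bordism and so preserves $w(X)$.

Choose an invariant Lagrangian $\Lambda\subset IH_k(X)$. If $\Lambda=0$, then $IH_k(X)=0$ and $X$ bounds its cone. Otherwise apply Proposition \ref{P: separate} with $\Lambda'=\Lambda$, obtaining disjoint nonempty polyhedra $A$ and $B$.

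Choose a regular triangulation in which both are subcomplexes. Sending the vertices of $A$ to $0$ and all other vertices to $1$ defines an invariant simplicial map $f:X\to[0,1]$, equal to $0$ on $A$ and to $1$ on $B$. Put
\[
U=f^{-1}[0,1/2],\qquad V=f^{-1}[1/2,1].
\]
Their common boundary is nonempty, since $X$ is connected.

Let $I_U$ and $I_V$ be the images of $IH_k(U)$ and $IH_k(V)$ in $IH_k(X)$. Both contain $\Lambda$. They are orthogonal, since their classes can be represented in the disjoint interiors of $U$ and $V$. Hence
\[
I_U\subset I_V^\perp\subset\Lambda^\perp=\Lambda,
\]
and likewise $I_V\subset\Lambda$.

The intersection forms of $U$ and $V$ are pulled back from that of $X$, so both vanish identically. By (W3), $IH_k(\widehat U)=IH_k(\widehat V)=0$. Both spaces therefore bound their cones, and the actions on these cones are generically free. Lemma \ref{L: cut} completes the proof.
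\end{proof}

\begin{proposition}\label{P: realize}
Let $\lambda$ be a nondegenerate invariant $(-1)^k$-symmetric form on a nonzero finite-dimensional rational representation $P$ of $G$. There is a compact oriented PL $2k$-manifold $M$, with a free orientation-preserving $G$-action, such that $IH_k(\widehat M)$ is equivariantly isometric to $(P,\lambda)$.
\end{proposition}

\begin{proof}
Choose a finite free $G$-set $E$ and an equivariant surjection $\Q^E\to P$. Pull $\lambda$ back to $\Q^E$. After multiplying the surjection by a positive integer, we may assume that
\[
\mu(x,y)=\lambda(x,y)/2
\]
is an integer for all $x,y\in E$.

Take one oriented copy of $S^k\times D^k$ for each element of $E$. For a representative $(x,y)$ of each $G$-orbit in $E\times E$, plumb the $x$-copy to the $y$-copy $|\mu(x,y)|$ times, with the sign of $\mu(x,y)$. When $x=y$, these are self-plumbings. Perform all the translated plumbings as well, choosing all the patches disjoint. The group acts freely on $E\times E$, so this is consistent. It gives an oriented manifold $M$ with a free action.

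The manifold $M$ retracts to a union of $k$-spheres with finitely many pairs of points identified. Since $k\geq2$, we have $H_k(M;\Q)=\Q^E$. The spheres have trivial normal bundles. A plumbing from $x$ to $y$ of sign $\varepsilon$ contributes $\varepsilon$ to $x\cdot y$ and $(-1)^k\varepsilon$ to $y\cdot x$. Therefore
\[
x\cdot y=\mu(x,y)+(-1)^k\mu(y,x)=\lambda(x,y).
\]
The radical of this form is the kernel of $\Q^E\to P$. Now apply (W3).
\end{proof}

The zero form is realized by the double of $G\times D^{2k}$. Propositions \ref{P: bound} and \ref{P: realize} thus prove part (1) of Theorem \ref{T: main} in even dimensions. In odd dimensions $n\geq3$, every space bounds its cone by (W1), and $L_n(\Q G)=0$. This proves part (1).

\subsection{Induction over cells}

Let $G$ again be any countable group. By \eqref{E: induction}, Lemma \ref{L: class}, and part (1), $\Delta$ is an isomorphism on every proper orbit in degrees at least three. By suspension and additivity, it is an isomorphism on the pair of relative skeleta $(Y^i,Y^{i-1})$ in degrees $n\geq i+3$.

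We claim that it is an isomorphism on $(Y^i,B)$ in the same range. This is clear for $i=0$. For the inductive step, compare the exact sequences
\begin{multline*}
h_{n+1}(Y^i,Y^{i-1})\to h_n(Y^{i-1},B)\to h_n(Y^i,B)\\
\to h_n(Y^i,Y^{i-1})\to h_{n-1}(Y^{i-1},B)
\end{multline*}
for the two theories. If $n\geq i+3$, then $\Delta$ is an isomorphism on the four outer terms. The five lemma, which is unaffected by the signs in Lemma \ref{L: class}, proves the claim and hence part (2).

Lemma \ref{L: class} shows that the maps $b^{-j}\Delta$ define a map on the periodic theory. Part (2) makes it an isomorphism for finite-dimensional pairs. Both theories commute with increasing unions, so it is an isomorphism for all pairs. Proposition \ref{P: KO} gives the assertion about $KO^G$.

This completes the proof of Theorem \ref{T: main}.\hfill\qedsymbol

\section{Actions that are not generically free}\label{S: all}

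Let $\Omega_*^{G,\mathrm{all}}$ denote bordism of all Witt $G$-spaces, with no condition on the stabilizers of top-dimensional simplices. One might expect this to be the correct cycle theory. In fact it is too large, because the generic stabilizer cannot change along a bordism. Write $WH=N_G(H)/H$.

\begin{theorem}\label{T: split}
For every proper $G$-CW pair and every $n$, there is a natural isomorphism
\[
\Omega_n^{G,\mathrm{all}}(Y,B)\cong
\bigoplus_{(H)}\Omega_n^{WH}(Y^H,B^H),
\]
where $(H)$ ranges over the conjugacy classes of finite subgroups. After inverting $\CP^2$ and $2$, the left side therefore becomes
\[
\bigoplus_{(H)}KO_n^{WH}(Y^H,B^H)\half.
\]
\end{theorem}

\begin{proof}
Let $X$ be a regularly triangulated Witt $G$-space of dimension $n$. An element fixing an $n$-simplex fixes its faces. It therefore also fixes each $n$-simplex adjacent to it across an $(n-1)$-face. The stabilizer of a top simplex is thus constant on each irreducible component of $X$, that is, on the closure of each component of the regular part.

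Let $X_H$ be the union of the irreducible components with generic stabilizer $H$. The intersection homology of a pseudomanifold is the direct sum of that of its irreducible components. Applied to links, this shows that a pseudomanifold is Witt exactly when its irreducible components are. Hence $X_H$ is a generically free Witt $WH$-space, and it maps to $(Y^H,B^H)$. The same construction applies to bordisms and commutes with taking boundaries. It defines the map from left to right.

In the other direction, send a Witt $WH$-space $Z$ to $G\times_{N_G(H)}Z$. The composite on the right side is the identity. The composite on the left replaces $X$ by $\widetilde X=\coprod_HX_H$, the disjoint union over all finite subgroups.

To compare these two spaces, glue $\widetilde X\times[0,1]$ to $X\times[1,2]$ by the natural map $\widetilde X\times\{1\}\to X\times\{1\}$. The result is the union of the spaces $X_H\times[0,2]$, meeting in codimension at least two. It is therefore a Witt $G$-bordism from $\widetilde X$ to $X$ over $(Y,B)$.

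The last assertion follows by applying Theorem \ref{T: main} to each $WH$.
\end{proof}

For example, let $G$ have prime order. In a positive dimension divisible by four, the unrestricted bordism group of a point is $L_0(\Q G)\oplus L_0(\Q)$. The second summand records the components on which $G$ acts trivially. The $G$-signature of the whole space does not separate the two summands.

\appendix

\section{Appendix: Equivariant sheaves and $L$-homology}

Here we justify the description of $H^G_*(-;\bL)$ used in Section \ref{S: class}. For the trivial group, this kind of description goes back to Ranicki \cite{Ra}; see also \cite{Wo}.

We use the $L$-spectra of Poincar\'e $\infty$-categories \cite{C1,C2}. We need their functoriality and the localization theorem: a Poincar\'e--Verdier sequence induces a fiber sequence of $L$-spectra. All our categories are $\Q$-linear, so the homotopy groups are Balmer's Witt groups, with the connecting homomorphisms of \cite{Bal}.

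Let $K$ be a $G$-simplicial complex with finite stabilizers and finitely many orbits of simplices, in which stabilizers fix their simplices pointwise. Such a complex is locally finite. Let $I(K)$ be the category whose objects are the simplices, with a morphism $\sigma\to\tau$ for each $g\in G$ such that $g\sigma$ is a face of $\tau$. Put
\[
\mc D(K)=\operatorname{Fun}(I(K),\operatorname{Perf}(\Q)).
\]
This is the category of equivariant complexes of sheaves on $|K|$ that are constructible with respect to the triangulation. If $q(C)$ denotes the complex of symmetric bilinear forms on $C$, define
\[
q_K(F)=\hocolim_{\sigma\in I(K)^{\mathrm{op}}}q(F_\sigma).
\]

The cellular complex computing this homotopy colimit has one term $q(F_\sigma)_{G_\sigma}[\dim\sigma]$ for each orbit of simplices. Since the stabilizers are finite, the norm identifies these coinvariants with invariants. The dualizing complex $\omega_K$ is the complex that has in degree $-i$ the sum of the constant sheaves on the closed $i$-simplices. It follows that $q_K(F)$ is the complex of equivariant symmetric pairings $F\otimes F\to\omega_K$. Thus $(\mc D(K),q_K)$ is a Poincar\'e category whose duality is Verdier duality.

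This category is the idempotent completion of the tensor of $(\operatorname{Perf}(\Q),q)$ with $I(K)$, in the sense of \cite[Section 6]{C1}. In particular, it is functorial in $K$. A simplicial $G$-map acts by right Kan extension, which is derived direct image. Such a map is proper, so its direct image preserves the duality.

Write $\bL(K)$ for the resulting $L$-spectrum. For $K=G/H$, we have $\mc D(K)\simeq\operatorname{Perf}(\Q H)$ with its usual duality, and maps of orbits act by induction. This is our model for the functor $\bL$ of Section \ref{S: background}.

If $A\subset K$ is an invariant subcomplex, the quotient $\mc D(K)/\mc D(A)$ is the category of equivariant constructible complexes on $|K|-|A|$, again with Verdier duality. By localization, its $L$-spectrum is the cofiber of $\bL(A)\to\bL(K)$. Balmer's connecting homomorphism is computed by extending $F$ to $j_!F$ and taking the cone of the adjoint of the pairing, which is the map $j_!F\to Rj_*F$.

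The quotient depends only on the open set $|K|-|A|$ with its cells. Consequently $\bL$ takes a union of two invariant subcomplexes to a homotopy pushout.

\begin{lemma}\label{L: cone}
Let $H\leq G$ be finite and let $C=v*N$ be the cone on a finite $H$-complex in which stabilizers fix simplices pointwise. Then $\bL(G\times_HC)\to\bL(G/H)$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to show that including the apex gives an equivalence. Build $C$ from $v$ by adding orbits of pairs $(\tau,v*\tau)$, for $\tau\in N$, in order of increasing dimension.

At each stage, the quotient category consists of arrows $F_\tau\to F_{v*\tau}$ of perfect $\Q H_\tau$-complexes. A nondegenerate pairing on such an arrow is a nondegenerate pairing on $F_{v*\tau}$ for which $F_\tau$ is a Lagrangian. Every such object is metabolic: the constant arrow $F_\tau\xrightarrow{\,1\,}F_\tau$ maps to it as a Lagrangian. Indeed, the complex of forms on a constant arrow is the cone of an identity map, so the restricted form is null. The quotient is the arrow $0\to F_{v*\tau}/F_\tau$, which is the shifted dual of the constant arrow by nondegeneracy.

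All the $L$-groups of the quotient category therefore vanish, and localization proves the lemma.
\end{proof}

\begin{proposition}\label{P: sheaves}
For regular $G$-complexes $K$, there is an equivalence
\[
\bL(K')\simeq H^G(|K'|;\bL),
\]
natural with respect to simplicial $G$-maps. It induces the corresponding equivalence for pairs.
\end{proposition}

\begin{proof}
For a simplex $s$ of $K/G$, let $D_s\subset K'$ be the preimage of its closed dual block. Let $S_s$ be the $G$-set of simplices of $K$ over $s$.

By regularity, $S_s$ is one orbit, and $D_s$ is the disjoint union of the dual blocks of its elements. The dual block of $\sigma$ is a cone whose apex is fixed by $G_\sigma$. Thus the projection $D_s\to S_s$ induces an equivalence on $\bL$, by Lemma \ref{L: cone}. It also induces an equivalence on $H^G(-;\bL)$, by homotopy invariance.

The subcomplexes $D_s$ cover $K'$. The intersection $D_s\cap D_t$ is $D_{s\cup t}$ if $s\cup t$ is a simplex, and is empty otherwise. Both functors take unions to homotopy pushouts. Taking homotopy colimits over the simplices of $K/G$, ordered by reverse inclusion, we obtain equivalences
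\begin{align*}
\bL(K')\ &\longleftarrow\ \hocolim_s\bL(D_s)\ \longrightarrow\ \hocolim_s\bL(S_s),\\
H^G(|K'|;\bL)\ &\longleftarrow\ \hocolim_sH^G(|D_s|;\bL)\ \longrightarrow\ \hocolim_s\bL(S_s).
\end{align*}
A simplicial $G$-map $f$ carries $D_s$ into $D_{f(s)}$ and $S_s$ into $S_{f(s)}$, compatibly with the projections. So all these equivalences are natural. Passing to cofibers gives the statement for pairs.
\end{proof}

\end{document}
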